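\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dx}{d^{\times}\!}
\newcommand{\one}{\mathbf{1}}
\title{\textbf{A Gelfand--Graev formula for the characters of} $GL_3$ \textbf{over a $p$-adic field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding explicit stable transfer factors from maximal tori to $GL_3(F)$, where $F$ is a $p$-adic field. A character is regarded as a function of the coefficients of the characteristic polynomial. For every representation induced from a unitary supercuspidal one, the Fourier transform of the character in the two middle coefficients is expressed by a single integral. Its ingredients are the central character and the gamma factors of the twists by characters of $F^\times$. For representations automorphically induced from a cubic extension $E/F$ this gives a transfer factor which does not depend on the inducing character. It is the analogue for $GL_3$ of the Gelfand--Graev formula for $GL_2$. The extension may be non-Galois and wildly ramified, and there is no restriction on $p$. The derivation rests on a beta integral for characters, which is obtained from the Godement--Jacquet functional equation and an exact computation of a Fourier transform of orbital integrals.
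\end{abstract}

\tableofcontents

\section{Introduction}

Characters of reductive groups over local fields link harmonic analysis with the theory of automorphic forms, and closed formulas for them are rare. The classical example is due to I.M.~Gelfand and M.I.~Graev \cite{GGPS}. Let a representation of $SL_2(F)$ or $GL_2(F)$ be attached to a character $\theta$ of a quadratic torus. Its character is obtained by pushing $\theta$ forward under the trace map and applying a Fourier multiplier in the trace variable. The multiplier does not depend on $\theta$.

R.P.~Langlands \cite{Langlands} interpreted this formula as the first example of a \emph{stable transfer factor}: a kernel, independent of the representation, which turns stable characters of one group into stable characters of their functorial lifts. He asked for such kernels in general. They are needed for the comparison of trace formulas beyond endoscopy. They are also the main ingredient in the construction of Braverman--Kazhdan kernels \cite{BK} on $SL_2$ and $GL_2$ by Z.~Luo and B.C.~Ng\^o \cite{LuoNgo}.

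In higher rank, transfer factors were obtained by D.~Johnstone \cite{Johnstone} for unramified tori in $GL_\ell$ and $SL_\ell$ with $\ell$ prime. Symmetric power lifts of $GL_2$ were treated in \cite{JohnstoneLuo}. Character formulas for $GL_\ell$ in terms of the data of compact induction go back to \cite{Kutzko,CMS}. To our knowledge, no transfer factor was known for a non-Galois cubic torus in $GL_3$. This case is not endoscopic, so endoscopic character identities do not apply to it. The corresponding representations were constructed by H.~Jacquet, I.I.~Piatetski-Shapiro and J.~Shalika \cite{JPSS}, and were realized by D.~Kazhdan \cite{Kazhdan} inside the minimal representation of a group of type $D_4$.

The purpose of this paper is to solve the problem for all cubic extensions of all $p$-adic fields. The result is formula \eqref{transfer}. It comes together with the more general formula \eqref{main}, which applies to every unitary supercuspidal representation $\pi$ of $GL_3(F)$, including those for $p=3$ that are not automorphically induced. By the converse theorem of \cite{JPSS}, such a representation is determined by its central character and the gamma factors of the twists $\pi\otimes\chi$. Formula \eqref{main} reconstructs the character from these data. For relations between characters and gamma factors in degree two see \cite{GerardinLi}.

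The idea is the following. Let $P$ be a characteristic polynomial. We integrate the character against a product of multiplicative characters of $P(0)$ and $P(1)$, using Lebesgue measure on the coefficients of $P$ in place of Haar measure on the group. The result is a ratio of gamma factors, as in Kadell's extension of the Selberg integral \cite{Kadell}. In rank $3$ this is enough: when the constant term is fixed, the lines $P(u)=\mathrm{const}$ take almost every direction in the plane of the other two coefficients. Hence the beta integral determines the Fourier transform of the character.

Section~\ref{sec:def} recalls the facts about gamma factors and characters that will be used. Section~\ref{sec:beta} contains the gamma and beta integrals for characters. The formulas for $GL_3$ are stated in Section~\ref{sec:gl3}. Their derivations are given in the Appendices.

\section{Gamma functions and characters}\label{sec:def}

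\subsection{Gamma functions of a local field}

Let $F$ be a finite extension of $\mathbb{Q}_p$ with ring of integers $\oo$, maximal ideal $\p=\varpi\oo$ and residue field of order $q$. Fix an additive character $\psi$ which is trivial on $\oo$ and nontrivial on $\p^{-1}$. The measure $dx$ gives volume $1$ to $\oo$, and $\dx x=dx/|x|$. Characters of $F^\times$ need not be unitary. We put $\nu(x)=|x|$ and define $\re\chi$ by $|\chi|=\nu^{\re\chi}$. The sets $|x|=q^k$ are called \emph{shells}.

The Mellin transform $\M f(\chi)=\int f(x)\chi(x)\,\dx x$ is understood componentwise: $f$ is first replaced by its isotypic component under $\oo^\times$ which pairs with $\chi$, and the integral of this component must converge absolutely. The same convention is used in several variables. A locally integrable function is determined by its Mellin transform through
\begin{equation}\label{parseval}
\int\alpha(x)f(x)\,\dx x=\int_{\re\chi=\sigma}\M\alpha(\chi^{-1})\,\M f(\chi)\,d\chi,\qquad \alpha\in C_c^\infty(F^\times),
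\end{equation}
where $d\chi$ is the dual measure.

The gamma function is $\Gamma(\chi)=\M\psi(\chi)$ for $\re\chi>0$, continued meromorphically. It has a simple pole at $\chi=1$, a simple zero at $\chi=\nu$, and no other zeros or poles. One has \cite{GGPS}
\begin{equation}\label{beta1}
\Gamma(\chi)\Gamma(\chi^{-1}\nu)=\chi(-1),\qquad
\int\chi_1(t)\chi_2(1-t)\,\dx t=\frac{\Gamma(\chi_1)\Gamma(\chi_2\nu)}{\Gamma(\chi_1\chi_2\nu)}.
\end{equation}
The integral converges absolutely in the region
\begin{equation}\label{strip}
\re\chi_1>0,\qquad \re\chi_2>-1,\qquad \re\chi_1\chi_2<0.
\end{equation}
The same formulas hold over a finite extension $E$ of $F$, with the character $\psi\circ\tr$ and the self-dual measure $dt$. The corresponding gamma function is denoted by $\Gamma_E$. We also need the Kloosterman integral
\begin{equation}\label{kloosterman}
K(x)=\int\psi(z+x/z)\,\dx z,\qquad \M K(\chi)=\Gamma(\chi)^2\quad(\re\chi>0).
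\end{equation}
Here the integral is summed over shells, of which only finitely many contribute.

\subsection{Gamma factors of representations}\label{sub:gamma}

Denote by $\mathcal{A}_n$ the set of representations of $GL_n(F)$ which are parabolically induced from unitary supercuspidal representations. They are irreducible and tempered, and they include the unitary supercuspidal representations themselves. Let $\pi\in\mathcal{A}_n$ have central character $\omega$ and contragredient $\tilde\pi$. In terms of the Godement--Jacquet factor \cite{GJ} put
\begin{equation*}
\Gamma(\pi\otimes\chi)=\gamma(1,\tilde\pi\otimes\chi^{-1},\psi).
\end{equation*}
For $n=1$ this agrees with the previous definition. The function is multiplicative under parabolic induction, its poles lie on $\re\chi=0$, and
\begin{equation}\label{reflection}
\Gamma(\pi\otimes\chi\nu)\,\Gamma(\tilde\pi\otimes\chi^{-1})=\omega(-1)\chi(-1)^n.
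\end{equation}
Define the function $K_\pi$ on $F^\times$ by
\begin{equation}\label{Kpi}
\M K_\pi(\chi)=\Gamma(\pi\otimes\chi),\qquad\re\chi>0.
\end{equation}
If the conductor $c$ of $\chi$ is large, the $L$-factors of $\pi\otimes\chi$ are trivial and its conductor is $nc$ \cite{JS}. The corresponding component of $K_\pi$ is then supported on the shell $|x|=q^{nc}$. Each of the finitely many remaining components vanishes for large $|x|$ and grows at most like a power of $\log|x|$ at $0$. In particular, $K_\pi$ is locally constant, and on each shell it is a finite sum of characters. If $\pi$ is supercuspidal and $n\ge2$, then $\Gamma(\pi\otimes\chi\nu^s)$ is a monomial in $q^{-s}$ for every $\chi$, and $K_\pi$ vanishes near $0$.

\subsection{Characters as measures on the space of polynomials}\label{sub:char}

For $a\in F^n$ put $P_a(x)=x^n-a_1x^{n-1}+\ldots+(-1)^na_n$. Let $\mathbf{c}\colon M_n(F)\to F^n$ be given by $P_{\mathbf{c}(g)}(x)=\det(x-g)$. The character of $\pi\in\mathcal{A}_n$ is a locally integrable function of the form $\Theta_\pi(\mathbf{c}(g))$, and $\Theta_\pi$ is locally constant on separable polynomials \cite{HC}. Introduce the measure
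\begin{equation}\label{mu}
d\mu_\pi(a)=\Theta_\pi(a)\,|a_n|^{-(n+1)/2}\,da_1\ldots da_n,\qquad a_n\neq0.
\end{equation}
It has the following properties.

(i) The substitution $a_i\to u^ia_i$ multiplies $\Theta_\pi$ by $\omega(u)$ and preserves $|a_n|^{-(n+1)/2}da$.

(ii) If $\pi$ is supercuspidal, then $\Theta_\pi(a)=0$ unless all roots of $P_a$ have the same absolute value \cite{Deligne76}. Thus a bound on $|a_n|$ bounds the support of $\mu_\pi$.

(iii) If $\pi$ is induced from $\pi'\otimes\pi''$, then $\mu_\pi$ is the image of $\mu_{\pi'}\times\mu_{\pi''}$ under multiplication of polynomials. This is van Dijk's formula \cite{vanDijk}, since the Jacobian of multiplication is the resultant.

(iv) One has $|\Theta_\pi(a)|\le C|a_n|^{(n-1)/2}|\operatorname{disc}P_a|^{-1/2}$. For supercuspidal $\pi$ this follows from the local boundedness of the normalized character \cite{HC} together with (i) and (ii). The general case follows by (iii). Equivalently,
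\begin{equation}\label{bound}
|\mu_\pi|\le C\sum_A\mathbf{c}_*(\dx t).
\end{equation}
Here $A$ runs over the finitely many \'etale $F$-algebras of degree $n$, and $\dx t$ is a Haar measure on $A^\times$.

For a Schwartz function $\Phi$ on $M_n(F)$ let $\widehat\Phi(Y)=\int\Phi(B)\psi(\tr BY)\,dB$. Denote by $\mathbf{c}_*\Phi$ the density, with respect to $da$, of the image of the measure $\Phi\,dB$. For supercuspidal $\pi$ and $n\ge2$ put
\begin{equation*}
Z(\Phi,\pi,\chi)=\int(\mathbf{c}_*\Phi)(a)\,\chi(a_n)\,d\mu_\pi(a),
\end{equation*}
where the integral is summed over the shells of $a_n$. This is the trace of the operator $\int\Phi(g)\chi(\det g)|\det g|^{-(n+1)/2}\pi(g)\,dg$. The functions $\Phi$ and $\widehat\Phi$ are bi-invariant under a small congruence subgroup, so the trace is a finite sum of Godement--Jacquet integrals. By \cite[Theorem~3.3]{GJ}, only finitely many shells contribute, and
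\begin{equation}\label{GJ}
Z(\widehat\Phi,\pi,\chi)=\Gamma(\pi\otimes\chi)\,Z(\Phi,\tilde\pi,\chi^{-1}\nu).
\end{equation}
After replacing $\chi$ by $\chi\nu^s$ this is an identity of Laurent polynomials in $q^{-s}$. It may therefore be used one shell at a time.

\section{Gamma and beta integrals for characters}\label{sec:beta}

The first formula holds in any rank. If $\pi$ is a unitary supercuspidal representation of $GL_n(F)$, $n\ge2$, then
\begin{equation}\label{gammaint}
\int\psi(a_1)\,\alpha(a_n)\,d\mu_\pi(a)=\int K_\pi(x)\,\alpha(x)\,\dx x,\qquad\alpha\in C_c^\infty(F^\times).
\end{equation}
It is derived in Appendix~\ref{app:gamma}. For $n=2$, formula \eqref{gammaint} and property (i) give the Fourier transform of $\Theta_\pi$ in the trace variable. For a dihedral representation this is the formula of Gelfand and Graev. For $n=3$ they give the Fourier transform only on one coordinate axis.

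To leave the axis one needs to know how the Fourier transform acts on orbital integrals which depend only on the determinant. Let $n\in\{2,3\}$. Let $r\in C_c^\infty(F^\times)$ be such that $\M r$ vanishes to order at least $n-1$ at the trivial character. Define a Schwartz function $\rho$ on $F$ and a function $\kappa\in C_c^\infty(F^\times)$ by
\begin{equation}\label{rhokappa}
\widehat\rho=r,\qquad \M\kappa(\chi)=\Gamma(\chi)^{n-1}\M r(\chi)=\Gamma(\chi)^n\,\M\rho(\chi^{-1}\nu).
\end{equation}
The condition on $r$ cancels the pole of $\Gamma^{n-1}$, and the last equality is Tate's functional equation. Then for every compact open set $\Omega\subset F^n$ and every sufficiently large $m$ there is a Schwartz function $h$ on $M_n(F)$ such that
\begin{equation}\label{hankel}
(\mathbf{c}_*h)(b)=\rho(b_n)\prod_{i<n}\one_{\p^{-m}}(b_i),\qquad
(\mathbf{c}_*\widehat h)(a)=\kappa(a_n)\quad\text{for almost all }a\in\Omega.
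\end{equation}
This is proved in Appendix~\ref{app:hankel}. The right-hand side of the second equality does not depend on the splitting type of $P_a$.

Combining \eqref{GJ}, \eqref{gammaint} and \eqref{hankel} one obtains the beta integral. For $n\le3$, $\pi\in\mathcal{A}_n$ and $\chi_1,\chi_2$ in the region \eqref{strip},
\begin{equation}\label{beta}
B_\pi(\chi_1,\chi_2)\equiv\int\chi_1(a_n)\,\chi_2(P_a(1))\,d\mu_\pi(a)
=\Gamma(\chi_2\nu)^n\,\frac{\Gamma(\pi\otimes\chi_1)}{\Gamma(\pi\otimes\chi_1\chi_2\nu)},
\end{equation}
and the integral converges absolutely. The derivation is given in Appendix~\ref{app:beta}.

\section{Characters of $GL_3(F)$}\label{sec:gl3}

\subsection{The character in terms of gamma factors}

Let $\pi\in\mathcal{A}_3$. For $d\in F^\times$ consider the Fourier transform
\begin{equation}\label{Sdef}
S_\pi(\xi,d)=|d|^{-1}\int_{F^2}\Theta_\pi(a_1,a_2,d)\,\psi(\xi_1a_1+\xi_2a_2)\,da_1\,da_2 .
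\end{equation}
For supercuspidal $\pi$ the integrand is integrable and compactly supported. In general $\Theta_\pi(\cdot,\cdot,d)$ lies in $L^{1+\epsilon}(F^2)$ for small $\epsilon>0$. So $S_\pi(\cdot,d)$ is a locally integrable function by the Hausdorff--Young inequality. It is given by
\begin{equation}\label{main}
S_\pi(\xi,d)=\omega\Big(\frac{\xi_1}{\xi_2}\Big)\,\psi\Big(-\frac{\xi_1^2}{\xi_2}-\frac{d\,\xi_2^2}{\xi_1}\Big)
\int_F K_\pi\Big(\frac{d\,\xi_2^2}{\xi_1}\,y\Big)\,K_{\tilde\pi}\Big(\frac{\xi_1^2}{\xi_2}\,y\Big)\,K(y)\,dy .
\end{equation}
The integral in \eqref{main} converges absolutely at $y=0$, and all sufficiently large shells contribute zero. The character is recovered by Fourier inversion. If $P_a$ is separable and $a_3\ne0$, then for all sufficiently large $R$
\begin{equation}\label{inversion}
\Theta_\pi(a)=|a_3|\int_{|\xi_1|,|\xi_2|\le q^R}S_\pi(\xi,a_3)\,\psi(-\xi_1a_1-\xi_2a_2)\,d\xi .
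\end{equation}
These statements are proved in Appendix~\ref{app:main}. As in the Mellin--Barnes formula for the Whittaker function of $GL_3(\mathbb{R})$ \cite{Bump}, the gamma factors of $\pi$ and $\tilde\pi$ enter on an equal footing.

\subsection{Transfer from a cubic torus}

Let $E/F$ be any field extension of degree $3$, with norm $N$. Let $\eta_E$ be the determinant of the permutation representation $\operatorname{Ind}_E^F1$, regarded as a character of $F^\times$. It is trivial if $E/F$ is Galois and quadratic otherwise. For a unitary character $\theta$ of $E^\times$ let $\pi=\pi(E,\theta)$ be the representation with Langlands parameter $\operatorname{Ind}_E^F\theta$ \cite{JPSS,Henniart}. It belongs to $\mathcal{A}_3$ and satisfies
\begin{equation}\label{AI}
\omega=\theta|_{F^\times}\cdot\eta_E,\qquad\Gamma(\pi\otimes\chi)=\lambda_E\,\Gamma_E(\theta\cdot\chi\circ N),
\end{equation}
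where $\lambda_E$ is the Langlands constant. Introduce the function
\begin{equation}\label{kE}
k_E(x)=|x|^{-1}\int_E\psi(\tr v)\,K\Big(\frac{Nv}{x}\Big)\,dv,\qquad x\in F^\times,
\end{equation}
where the integral is summed over shells. It is locally constant and bounded. Put
\begin{equation}\label{Delta}
\Delta_E(\xi,t)=\eta_E\Big(-\frac{\xi_1}{\xi_2}\Big)\,
\psi\Big(-\frac{\xi_1^2}{\xi_2}-\frac{\xi_2^2\,Nt}{\xi_1}\Big)\,
k_E\Big(\frac{N(\xi_1+\xi_2t)}{\xi_1\xi_2}\Big).
\end{equation}
Then for every $\theta$ and $d$, and for almost all $\xi$,
\begin{equation}\label{transfer}
S_{\pi(E,\theta)}(\xi,d)=\int_{Nt=d}\theta(t)\,\Delta_E(\xi,t)\,d_1t .
\end{equation}
Here $d_1t$ is the quotient of $\dx t=dt/|Nt|$ by $\dx d$ on the compact fibre of the norm. The integral is zero if $d$ is not a norm. The properties of $k_E$ and formula \eqref{transfer} are proved in Appendix~\ref{app:transfer}.

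Together with \eqref{inversion}, formula \eqref{transfer} says that the stable transfer factor is the distribution
\begin{equation*}
|a_3|\int_{F^2}\Delta_E(\xi,t)\,\psi(-\xi_1a_1-\xi_2a_2)\,d\xi,\qquad Nt=a_3 .
\end{equation*}
The dual statement is the transfer of orbital integrals. Let $f\in C_c^\infty(GL_3(F))$ be supported on regular semisimple elements. Then $O_f(a)=|a_3|^{-1}(\mathbf{c}_*f)(a)$ is locally constant and compactly supported. Put
\begin{equation}\label{fE}
f^E(t)=\int_{F^2}\Delta_E(\xi,t)\left[\int_{F^2}O_f(a_1,a_2,Nt)\,\psi(-\xi_1a_1-\xi_2a_2)\,da_1\,da_2\right]d\xi .
\end{equation}
The integral converges absolutely because $\Delta_E$ is bounded. With the Haar measure $|\det g|^{-3}dg$ one has $\tr\pi(f)=\int O_f\,d\mu_\pi$. So \eqref{transfer} and Fubini's theorem give
\begin{equation*}
\tr\pi(E,\theta)(f)=\int_{E^\times}f^E(t)\,\theta(t)\,\dx t\qquad\text{for all }\theta .
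\end{equation*}

The remaining maximal tori of $GL_3(F)$ lie in proper Levi subgroups. For them the transfer reduces to the case of $GL_2$ by property (iii).

\section{Conclusion}

Formula \eqref{main} expresses the character of any unitary supercuspidal representation of $GL_3(F)$ through its central character and its twisted gamma factors. Formula \eqref{transfer} gives the stable transfer factor for every cubic extension. Neither formula uses a construction of the representation by compact induction, and neither distinguishes between tame and wild ramification.

The gamma integral \eqref{gammaint} holds in any rank, but the beta integral \eqref{beta} has been proved here only for $n\le3$. Its extension to all $n$ would follow from the corresponding extension of \eqref{hankel}. This alone would not solve the transfer problem in higher rank: for $n\ge4$ the hyperplanes $P(u)=\mathrm{const}$ cover too few directions. The transfer from general tori of $GL_n$, $n\ge4$, is left open.

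\appendix

\section{Derivation of formula \eqref{gammaint}}\label{app:gamma}

We use the test functions of R.~Howe \cite{Howe} and F.~Rodier \cite{Rodier}. Let $X$ be the matrix with $X_{i+1,i}=1$ and all other entries zero. On the group $G_m=1+\p^mM_n(\oo)$ consider the character
\begin{equation*}
\psi_m(1+y)=\psi(\varpi^{-2m}\tr Xy).
\end{equation*}
For large $m$ it occurs exactly once in any given supercuspidal representation. We recall the argument.

Let $U$ be the upper unitriangular group with the character $\psi_U(u)=\psi(\sum u_{i,i+1})$, and let $Q_n$ be the group of matrices with last row $e_n$. The restriction of the representation to $Q_n$ is compactly induced from $\psi_U$ \cite[\S5]{BZ}. Let a function $W$ in this model transform by $\psi_m$ under $G_m\cap Q_n$, and let $W(\operatorname{diag}(g,1))\ne0$. The action of the last column shows that the last row of $g$ lies in $\varpi^{-2m}(e_{n-1}+\p^m\oo^{n-1})$. Hence $W$ is determined by the function $g'\mapsto W(\operatorname{diag}(\varpi^{-2m}g',1))$ on $Q_{n-1}$, which has the same equivariance properties. By induction on $n$, the multiplicity is at most one.

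For existence, conjugate $G_m$ by $\operatorname{diag}(\varpi^{-2m(n-1)},\ldots,\varpi^{-2m},1)$. The resulting group is the product of its intersection with $U$ and of its lower triangular part. On the first factor the conjugated character equals $\psi_U$. On the second factor, which lies in $G_m$, it is trivial. Take a Whittaker function $W$ with $W(1)\ne0$, and let $m$ be so large that $G_m$ fixes $W$. The projection of $W$ to the isotypic component then has the value $W(1)$ at the identity, so it is nonzero.

Put $\Phi_m=\operatorname{vol}(G_m)^{-1}\psi_m^{-1}\one_{G_m}$. For a fixed $\chi$ and large $m$ we have shown that $Z(\Phi_m,\tilde\pi,\chi^{-1}\nu)=1$. On the other hand,
\begin{equation*}
\widehat\Phi_m(Y)=\psi(\tr Y)\,\one\big[Y\in\varpi^{-2m}(X+\p^mM_n(\oo))\big].
\end{equation*}
On $X+\p^mM_n(\oo)$ the map $\mathbf{c}$ is affine in the last column, with linear part in $GL_n(\oo)$. So it takes Lebesgue measure to the measure on $(\p^m)^n$ with constant density $q^{-m(n^2-n)}$. Dilation by $\varpi^{-2m}$ multiplies this density by $q^{2mn^2-mn(n+1)}=q^{m(n^2-n)}$. Therefore
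\begin{equation*}
(\mathbf{c}_*\widehat\Phi_m)(a)=\psi(a_1)\prod_{i=1}^n\one_{\p^{m-2mi}}(a_i).
\end{equation*}
By (ii), the indicator functions equal $1$ on the support of $\mu_\pi$ in a fixed shell of $a_n$ once $m$ is large. Thus \eqref{GJ} shows that the integral of $\psi(a_1)\chi(a_n)\,d\mu_\pi$ over this shell equals the integral of $K_\pi\chi\,\dx x$ over it. Since $\chi$ and the shell are arbitrary, \eqref{gammaint} follows.

\section{Derivation of formula \eqref{hankel}}\label{app:hankel}

Consider $n=3$. Let $C(b)$ be the companion matrix whose first two columns are those of $X$ and whose last column is $(b_3,-b_2,b_1)^T$. Put
\begin{equation*}
h(B)=\rho(B_{13})\,\one_{\p^{-m}}(B_{23})\,\one_{\p^{-m}}(B_{33})\,\delta(B).
\end{equation*}
Here $\delta$ is the uniform probability density on the first two columns subject to $B_{ij}-X_{ij}\in\p^L$ for $i,j\le2$ and $B_{3j}-X_{3j}\in\p^{L'}$ for $j\le2$. For fixed first two columns, $\mathbf{c}$ is affine in the last column. As $L,L'\to\infty$ this affine map tends uniformly to $(B_{33},-B_{23},B_{13})$. Hence the first equality in \eqref{hankel} holds for all large $L,L'$.

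The function $\mathbf{c}_*\widehat h$ does not depend on these large $L,L'$. Indeed, for $\phi\in C_c^\infty(F^3)$ the functional $h\mapsto\int\widehat h\cdot(\phi\circ\mathbf{c})$ is a conjugation-invariant distribution. The support of $h$ consists of matrices for which $e_1$ is a cyclic vector. Such matrices are uniquely of the form $gC(b)g^{-1}$ with $ge_1=e_1$. On this open set the value of an invariant distribution depends only on $\mathbf{c}_*h$.

It remains to compute $J=\int\widehat h(Y)\phi(\mathbf{c}(Y))\,dY$ for $\phi\in C_c^\infty(\Omega)$, and we may take $L,L'$ as large as we wish, depending on $\phi$. Write
\begin{equation*}
Y=\begin{pmatrix}A_{11}&A_{12}&w_1\\A_{21}&A_{22}&w_2\\y&\varepsilon&e\end{pmatrix}.
\end{equation*}
Then
\begin{equation*}
\widehat h(Y)=r(y)\,q^{2m}\one_{\p^m}(\varepsilon)\one_{\p^m}(e)\,\psi(A_{12}+w_2)\,\one\big[A_{ij}\in\p^{-L},\ w_i\in\p^{-L'}\big].
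\end{equation*}
Put $v=\varepsilon/y$. Since $y$ lies in a compact subset of $F^\times$, one has $v\in\oo$ for large $m$. Conjugation by the elementary matrix with the entry $v$ in position $(1,2)$ turns the last row into $(y,0,e)$. It preserves the measure and the cutoffs on $A$ and $w$. We keep the same letters for the new entries and put $z=A_{12}$, $s=A_{22}$. The argument of $\psi$ becomes
\begin{equation}\label{phase0}
z+v(A_{11}-s)-v^2A_{21}+w_2 .
\end{equation}
With $D=A_{11}s-zA_{21}$, the coefficients of the characteristic polynomial are
\begin{equation}\label{coeffs}
a_1=A_{11}+s+e,\qquad a_2=D+e(A_{11}+s)-yw_1,\qquad a_3=eD+y(zw_2-sw_1).
\end{equation}

The variable $w_2$ enters \eqref{coeffs} only through the term $yzw_2$. If $|z|$ is small, the function $\phi(a)$ is unchanged under $w_2\to w_2+\p^{-1}$, while $\psi(w_2)$ is not. Hence the region $|z|<z_0$ contributes zero for every sufficiently small $z_0$,  independently of $L$ and $L'$.

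In the region $|z|\ge z_0$ replace $(A_{11},w_1,w_2)$ by $(a_1,a_2,a_3)$. The Jacobian is $|y^2z|$. For large $L$, and then large $L'$, the cutoffs on $A_{11},w_1,w_2$ hold automatically on the support of $\phi$. From \eqref{coeffs} one finds
\begin{equation*}
P_a(s)=-zA_{21}(s-e)-yzw_2 .
\end{equation*}
So \eqref{phase0} takes the form
\begin{equation*}
z-\frac{P_a(s)}{yz}+v(a_1-e-2s)-A_{21}\,\frac{s-e+yv^2}{y}.
\end{equation*}
Integration over $A_{21}\in\p^{-L}$ gives $q^L\,\one[s\in e-yv^2+y\p^L]$. For fixed $z_0$ and large $L$, the remaining integrand is constant in $s$ on this coset. Integration over $s$ thus gives the factor $|y|$ and sets $s=e-yv^2$.

Now let $L\to\infty$ and then $z_0\to0$. The integral over $z$ tends to $K(-P_a(s)/y)$. For bounded $x$ the truncations of the integral \eqref{kloosterman} are $O(1+|\log|x||)$, so dominated convergence applies. As the result,
\begin{equation}\label{exact}
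J=\int\phi(a)\left[q^{2m}\int_{\p^m}\!\int_{\p^m}\!\int r(y)\,\psi\big(v(a_1-e-2s)\big)\,K\Big(-\frac{P_a(s)}{y}\Big)\,\dx y\,d\varepsilon\,de\right]da,
\end{equation}
where $v=\varepsilon/y$ and $s=e-yv^2$.

Let $m$ be large, depending only on $\Omega$ and $r$. Then $v(a_1-e-2s)\in\oo$ and $yv^2\in\p^m$. For fixed $y$ and $\varepsilon$ the variable $s$ is uniformly distributed on $\p^m$. By \eqref{kloosterman} and \eqref{rhokappa}, $\int r(y)K(x/y)\,\dx y=\kappa(x)$. So the bracket in \eqref{exact} is the average of $\kappa(-P_a(s))$ over $s\in\p^m$. The function $\kappa$ is uniformly locally constant on $F$. For large $m$ the average therefore equals $\kappa(-P_a(0))=\kappa(a_3)$ on all of $\Omega$. This proves \eqref{hankel} for $n=3$.

For $n=2$ take $h(B)=\rho(-B_{12})\one_{\p^{-m}}(B_{22})\delta(B)$, where $\delta$ is the uniform probability density on the first columns congruent to $(0,1)^T$ modulo $\p^L$. The first equality in \eqref{hankel} follows as above. With $y=-Y_{21}$ and $e=Y_{22}$,
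\begin{equation*}
\widehat h(Y)=r(y)\,q^m\one_{\p^m}(e)\,\psi(Y_{12})\,\one\big[Y_{11},Y_{12}\in\p^{-L}\big],\qquad P_a(e)=yY_{12}.
\end{equation*}
Replace $(Y_{11},Y_{12})$ by $(a_1,a_2)$; the Jacobian is $|y|$. For large $L$, the value of $\mathbf{c}_*\widehat h$ at $a\in\Omega$ is the average over $e\in\p^m$ of $\int r(y)\psi(P_a(e)/y)\,\dx y=\kappa(P_a(e))$. For large $m$ it equals $\kappa(a_2)$.

\section{Derivation of the beta integral \eqref{beta}}\label{app:beta}

By \eqref{bound}, the integral is dominated by a finite sum of products of integrals \eqref{beta1} over extensions of $F$. So it converges absolutely in the region \eqref{strip}. By (iii), both sides of \eqref{beta} are multiplicative under parabolic induction. For $n=1$ the formula is \eqref{beta1}. It remains to treat supercuspidal $\pi$ with $n=2,3$.

Take $r,\rho,\kappa,h$ as in Section~\ref{sec:beta} and put $H(B)=h(-B)\psi(-\tr B)$. Then $\widehat H(g)=\widehat h(1-g)$. Fix a shell of $a_n$. By (ii), the part of the support of $\mu_\pi$ in this shell is compact. The substitution $g\to1-g$ induces a measure-preserving affine map of the coefficients. Therefore, for a suitable $\Omega$ and large $m$, formula \eqref{hankel} gives
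\begin{equation*}
(\mathbf{c}_*\widehat H)(a)=\kappa(P_a(1))
\end{equation*}
on this part of the support.

Since $\rho$ has compact support, (ii) also shows that for large $m$ the indicator functions in $\mathbf{c}_*h$ may be omitted when integrating against $\mu_{\tilde\pi}$. Using (i) with $u=-1$, and then \eqref{gammaint}, one obtains
\begin{equation*}
Z(H,\tilde\pi,\chi_1^{-1}\nu)=\omega(-1)\chi_1(-1)^n\int\rho(x)K_{\tilde\pi}(x)\,(\chi_1^{-1}\nu)(x)\,\dx x .
\end{equation*}
The integrand is compactly supported in $F^\times$, and the expression does not depend on $m$. Applying \eqref{GJ} to each shell and summing, we get for $\re\chi_1>0$
\begin{equation}\label{dagger}
\int\kappa(P_a(1))\,\chi_1(a_n)\,d\mu_\pi(a)
=\omega(-1)\chi_1(-1)^n\,\Gamma(\pi\otimes\chi_1)\int\rho(x)K_{\tilde\pi}(x)\,(\chi_1^{-1}\nu)(x)\,\dx x .
\end{equation}

Choose a line $\re\chi_2=\sigma$ satisfying \eqref{strip}. On this line, for $x\ne0$,
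\begin{equation*}
\kappa(x)=\int\M\kappa(\chi_2^{-1})\,\chi_2(x)\,d\chi_2,\qquad
\rho(x)=\int\frac{\M\kappa(\chi_2^{-1})}{\Gamma(\chi_2^{-1})^n}\,(\chi_2\nu)^{-1}(x)\,d\chi_2 .
\end{equation*}
Substitution into \eqref{dagger} shows that the continuous function of $\chi_2$
\begin{equation*}
B_\pi(\chi_1,\chi_2)-\omega(-1)\chi_1(-1)^n\,\frac{\Gamma(\pi\otimes\chi_1)\,\Gamma(\tilde\pi\otimes\chi_1^{-1}\chi_2^{-1})}{\Gamma(\chi_2^{-1})^n}
\end{equation*}
has zero integral against every admissible $\M\kappa(\chi_2^{-1})$. On each connected component of the line, the admissible functions are all the Laurent polynomial multiples of one function without zeros on that component. Hence the difference vanishes. By \eqref{beta1} and \eqref{reflection} this is \eqref{beta}.

\section{Derivation of formulas \eqref{main} and \eqref{inversion}}\label{app:main}

First consider the integral
\begin{equation*}
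I(x_1,x_2)=\int K_\pi(x_1y)\,K_{\tilde\pi}(x_2y)\,K(y)\,dy .
\end{equation*}
Near $y=0$ the integrand grows at most like a power of $\log|y|$. On a large shell $|y|=q^k$, the function $K$ is a combination of characters of conductor exactly $k/2$. By Section~\ref{sub:gamma}, the other two factors are invariant there under $1+\p^{\lceil k/3\rceil+C}$, where $C$ is locally bounded in $x_1,x_2$. So the large shells contribute zero, locally uniformly, and $I$ is locally constant.

The isotypic components of $I$ are obtained by replacing each of the three factors by the appropriate component. Fubini's theorem then gives
\begin{equation}\label{MI}
\M I(\chi',\chi'')=\Gamma(\pi\otimes\chi')\,\Gamma(\tilde\pi\otimes\chi'')\,\Gamma\big((\chi'\chi'')^{-1}\nu\big)^2
\end{equation}
for $\re\chi'>0$, $\re\chi''>0$, $\re\chi'\chi''<1$.

Next define a distribution $\Lambda$ on $(F^\times)^2$ by
\begin{equation}\label{Lambda}
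\langle\Lambda,\alpha\rangle=\int\left[\int\alpha(\zeta,a_3)\,\psi\big(\zeta P_a(1)\big)\,\dx\zeta\right]d\mu_\pi(a).
\end{equation}
The bracket is bounded. It vanishes unless $P_a(1)$ is bounded and $a_3$ lies in a compact subset of $F^\times$. So the integral converges absolutely, by the convergence of \eqref{beta}. Expand $\alpha$ in the characters $\chi(\zeta)\chi_1(a_3)$ with $0<\re\chi_1<\re\chi<1$. The Mellin transform of $\zeta\mapsto\psi(\zeta P)$ is $\Gamma(\chi)\chi^{-1}(P)$, whence
\begin{equation}\label{MLambda}
\langle\Lambda,\alpha\rangle=\iint\M\alpha(\chi^{-1},\chi_1^{-1})\,\Gamma(\chi)\,B_\pi(\chi_1,\chi^{-1})\,d\chi\,d\chi_1 .
\end{equation}
By \eqref{beta}, \eqref{beta1} and \eqref{reflection},
\begin{equation*}
\Gamma(\chi)B_\pi(\chi_1,\chi^{-1})=\omega(-1)\chi_1(-1)\,\Gamma(\pi\otimes\chi_1)\,\Gamma(\tilde\pi\otimes\chi\chi_1^{-1})\,\Gamma(\chi^{-1}\nu)^2 .
\end{equation*}
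Comparison with \eqref{MI} and \eqref{parseval} shows that $\Lambda$ is given, with respect to $\dx\zeta\,\dx d$, by the function
\begin{equation}\label{LambdaI}
\Lambda(\zeta,d)=\omega(-1)\,I(-d\zeta,\zeta).
\end{equation}

Now let $\beta\in C_c^\infty((F^\times)^3)$, and integrate the function $\int\beta(\xi,a_3)\psi(\xi_1a_1+\xi_2a_2)\,d\xi$ against $\mu_\pi$. Make the substitution
\begin{equation*}
\xi=(-\zeta u^2,\ \zeta u),\qquad u=-\xi_1/\xi_2,\qquad\zeta=-\xi_2^2/\xi_1,
\end{equation*}
which is a bijection of $(F^\times)^2$ preserving Haar measure. One has
\begin{equation*}
\xi_1a_1+\xi_2a_2=\zeta P_a(u)-\zeta(u^3-a_3).
\end{equation*}
The variable $u$ ranges over a compact set. For fixed $u$, the substitution $a_i\to u^ia_i$ brings the integral over $\zeta$ and $a$ to the form \eqref{Lambda}, with a bound uniform in $u$. By Fubini's theorem and (i), the following identity holds for distributions on the set $\xi_1\xi_2d\ne0$:
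\begin{equation}\label{SLambda}
S_\pi(\xi,d)=\omega(u)\,\psi\big(-\zeta(u^3-d)\big)\,\Lambda(\zeta u^3,\ d/u^3).
\end{equation}
Since $\zeta u^3=\xi_1^2/\xi_2$ and $-d\zeta=d\,\xi_2^2/\xi_1$, formulas \eqref{LambdaI} and \eqref{SLambda} give \eqref{main} on this set.

It remains to exclude a contribution supported on the axes $\xi_1\xi_2=0$. Let $d$ range over a compact open subset $V\subset F^\times$. By (iv), the integral of $|\Theta_\pi|^{1+\epsilon}$ over $F^2\times V$ is bounded by a constant times
\begin{equation*}
\sum_A\int_{t\in A^\times,\ Nt\in V}|\operatorname{disc}t|^{-\epsilon/2}\,\dx t .
\end{equation*}
For small $\epsilon$ the integrand is locally integrable, because $\operatorname{disc}$ is a nonzero polynomial on $A$. Suppose that the largest absolute value $T$ of a root is large. Then at most one pair of roots $t',t''$ has equal absolute values, and
\begin{equation*}
|\operatorname{disc}t|\ge C\,T^2\,|1-t'/t''|^2,
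\end{equation*}
where the last factor is omitted if there is no such pair. The number of possible triples of absolute values grows polynomially in $\log T$. For each triple, the integral of $|1-t'/t''|^{-\epsilon}$ is bounded by a fixed constant. So the sum converges.

By the Hausdorff--Young inequality, $S_\pi$ is a locally integrable function on $F^2\times F^\times$. Hence \eqref{main} holds almost everywhere. Both sides behave in the same way under the scaling (i), and the cubes form an open subgroup of $F^\times$. Therefore the integrability statement and \eqref{main} hold for every $d$. Finally, the right-hand side of \eqref{inversion} is the average of $\Theta_\pi(\cdot,\cdot,a_3)$ over $(a_1,a_2)+(\p^R)^2$. For separable $P_a$ and large $R$ it equals $\Theta_\pi(a)$.

\section{Derivation of formula \eqref{transfer}}\label{app:transfer}

By \eqref{AI} and \eqref{Kpi}, the image of the measure $\psi(\tr v)\,\dx v$ under the norm is $\lambda_E^{-1}K_{\pi(E,1)}(x)\,\dx x$. Hence
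\begin{equation*}
k_E(x)=\lambda_E^{-1}\int K_{\pi(E,1)}(xy)\,K(y)\,dy .
\end{equation*}
The argument used for $I$ shows that the large shells contribute zero, that $k_E$ is locally constant, and that
\begin{equation}\label{Mk}
\M k_E(\chi)=\Gamma_E(\chi\circ N)\,\Gamma(\chi^{-1}\nu)^2,\qquad0<\re\chi<1 .
\end{equation}

The virtual representation $\operatorname{Ind}_E^F1-1-1-\eta_E$ has dimension zero and trivial determinant. By \cite[Lemme~4.16]{Deligne73}, its twist by any sufficiently ramified $\chi$ has $\varepsilon$-factor $1$. For such $\chi$ one has
\begin{equation*}
\lambda_E\,\Gamma_E(\chi\circ N)=\Gamma(\chi)^2\,\Gamma(\chi\eta_E),\qquad\text{so}\qquad\M k_E(\chi)=\lambda_E^{-1}\,\Gamma(\chi\eta_E).
\end{equation*}
Thus $k_E-\lambda_E^{-1}\eta_E\psi$ has only finitely many nonzero isotypic components. Their Mellin transforms are rational functions with at most simple poles on $\re\chi=0$, and with all other poles on $\re\chi=1$. Each of these components is therefore bounded at $0$ and tends to zero at infinity. This proves that $k_E$ is bounded.

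Let $\pi=\pi(E,\theta)$. The constant $\lambda_E$ cancels in the ratio in \eqref{beta}. By the beta integral \eqref{beta1} over $E$, for $0<\re\chi_1<\re\chi<1$,
\begin{equation*}
\Gamma(\chi)B_\pi(\chi_1,\chi^{-1})
=\frac{\Gamma(\chi)\,\Gamma(\chi^{-1}\nu)^3}{\Gamma_E\big((\chi^{-1}\nu)\circ N\big)}
\int_{E^\times}\theta(t)\,\chi_1(Nt)\,\chi^{-1}\big(N(1-t)\big)\,\dx t .
\end{equation*}
Apply the reflection formula \eqref{beta1} over $F$ and over $E$. The two signs $\chi(-1)$ cancel, and the factor in front of the integral becomes \eqref{Mk}. So the right-hand side is the Mellin transform in $(\zeta,d)$ of the locally bounded function
\begin{equation*}
\int_{Nt=d}\theta(t)\,k_E\big(\zeta N(1-t)\big)\,d_1t .
\end{equation*}
By \eqref{MLambda} and \eqref{parseval}, this function equals $\Lambda(\zeta,d)$ almost everywhere. Substitute it into \eqref{SLambda}, replace $t$ by $t/u$, and use $\omega(u)=\theta(u)\eta_E(u)$. One obtains
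\begin{equation*}
S_\pi(\xi,d)=\eta_E(u)\,\psi\big(-\zeta(u^3-d)\big)\int_{Nt=d}\theta(t)\,k_E\big(\zeta N(u-t)\big)\,d_1t .
\end{equation*}
Since $\zeta N(u-t)=N(\xi_1+\xi_2t)/(\xi_1\xi_2)$, this is \eqref{transfer} for almost all $(\xi,d)$. The scaling argument of Appendix~\ref{app:main} extends it to every $d$.

\end{document}
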